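# Naturality of integral Heegaard Floer homology via the lantern relation and one-generator diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a simpler proof of the theorem of Abouzaid and Manolescu that Heegaard Floer homology, with its canonical orientations, is natural over $\mathbb Z$. We show that the handleswap axiom of Juhász, Thurston and Zemke follows from their other axioms. We then read off every remaining sign from diagrams with a single generator.

## 1. Introduction

We prove the following result, which is Theorem 1.1 of [AM].

**Theorem 1.** *Let $Y$ be a closed, connected, oriented 3-manifold with basepoint $z$ and $\mathrm{Spin}^c$ structure $\mathfrak s$. Let $HF^\circ$ be any of $\widehat{HF},HF^+,HF^-,HF^\infty$, defined using the canonical coupled Spin structure. Heegaard moves induce $\mathbb Z[U]$-module isomorphisms between the groups of strongly $\mathfrak s$-admissible diagrams of $(Y,z)$, and the isomorphism between two diagrams is independent of the moves chosen. Thus $HF^\circ(Y,\mathfrak s,z)$ is well defined up to natural isomorphism.*

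**Previous results.** Ozsváth and Szabó proved invariance up to isomorphism [OS1]. Juhász, Thurston and Zemke proved naturality over $\mathbb F_2$ [JTZ]. Gartner proved it over $\mathbb Z$ up to sign [Ga].

The only proof of Theorem 1 that I know is the one in [AM]. It develops coupled Spin structures, invokes Perutz's handleslide theorem [Pe], and extends the degeneration analysis of handleswaps in [JTZ, §9.3] to $\mathbb Z$. It checks the relations among handleslides on ten triple diagrams, one of which contains a hexagon whose sign requires two further degenerations. These degenerations need orientations in Lipshitz's cylindrical reformulation.

**What is new.** The proof here differs in three ways.

1. **Handleswaps need no analysis.** For any Heegaard invariant, with values in any category, the handleswap axiom follows from the other axioms (Theorem 2). This appears to be new even over $\mathbb F_2$.
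2. **One argument treats all the relations.** A diagram with a single generator has a preferred Floer class, and each relation preserves such a class. Two local lemmas replace the ten diagrams, the hexagon degenerations and the appeal to Perutz's theorem. The cylindrical reformulation is not needed.
3. **Framings replace coupled Spin structures.** They define the same complexes without choosing orderings, orientations or Pin structures.

We use the same two topological inputs as [AM], stated below as Theorems A and B. We also use the standard Floer theory listed in §3.3. From [AM] we take only the definition of the groups. We use neither Gartner's theorem nor naturality over $\mathbb F_2$.

The relation behind Theorem 2 is an analogue of the Steinberg relation for elementary matrices. It occurs in work on Goeritz groups by Freedman and Scharlemann [FS], [Sc, §4]. The isotopy in Lemma 4 is an explicit local version of Perutz's idea.

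## 2. The handleswap axiom is redundant

A *cut system* on a closed oriented pointed surface $(\Sigma,z)$ of genus $g$ consists of $g$ disjoint curves in $\Sigma\setminus z$ with connected complement. Two cut systems are *equivalent* if they bound the same handlebody. Isotopies of curves avoid $z$, and diffeomorphisms preserve $z$ and the orientation. A *stabilization* replaces a disk $D$, missing $z$ and the curves, by a punctured torus $T$ carrying an $\alpha$-curve $a$ and a $\beta$-curve $b$ that meet once.

Let $F$ assign an object of a category to each Heegaard diagram, with cut systems taken up to isotopy. Let it assign isomorphisms to $\alpha$-equivalences, $\beta$-equivalences, diffeomorphisms and stabilizations, and the inverse maps to destabilizations. It is a *strong Heegaard invariant* [JTZ, Definition 2.32] if the following hold.

- **(A1)** It respects composition of $\alpha$-equivalences, of $\beta$-equivalences and of diffeomorphisms, and these three kinds of move commute with one another.
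- **(A2)** Stabilizations commute with diffeomorphisms and with disjoint stabilizations.
- **(A3)** Stabilization at a given disk commutes with equivalences.
- **(A4)** A diffeomorphism isotopic to the identity acts as the identity.
- **(A5)** A simple handleswap acts as the identity.

**Theorem A** ([JTZ, Theorem 2.38 and §2.5]). *Let $F$ be strong. For diagrams embedded in $(Y,z)$, the map induced by a sequence of equivalences, (de)stabilizations and ambient isotopies depends only on its ends. The resulting invariant is functorial under based diffeomorphisms, and isotopic diffeomorphisms act equally.*

We recall the handleswap. Stabilize a diagram $H$ in $n$ disjoint subdisks of a disk $D$ that misses the curves and $z$. This gives a diagram $H_n$, in which $D$ has become a surface $D_n$ containing punctured tori $T_i\supset a_i\cup b_i$.

An *eyeglass* is a triple $(a_i,v,b_j)$ with $i\ne j$, where $v\subset D_n$ is an arc from $a_i$ to $b_j$ whose interior misses all the curves. Let $c$ be the band sum of $a_i$ and $b_j$ along $v$. The *eyeglass twist* is the product of Dehn twists
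$$E=t_c\,t_{a_i}^{-1}\,t_{b_j}^{-1}.$$
It is supported in the pair of pants bounded by these three curves, where it pushes the hole $b_j$ once around $a_i$. Its effect on the diagram is to slide $b_i$ over $b_j$ and $a_j$ over $a_i$, each along an arc whose interior misses the original curves. For $n=2$, two such slides followed by the twist $E^{\pm1}$ that undoes them form a *simple handleswap*.

**Theorem 2.** *Axioms (A1)–(A4) imply (A5).*

*Proof.* Let $S:F(H)\to F(H_n)$ be the composite of the stabilization maps. By (A2) their order does not matter. Let $G_n$ be the group of diffeomorphisms supported in $D_n$ that preserve both handlebodies. For $d\in G_n$, follow $F(d)$ by the equivalence map $F(dH_n)\to F(H_n)$, and conjugate by $S$. By (A1) and (A4), this gives a homomorphism
$$R_n:G_n\to\operatorname{Aut}F(H)$$
that is constant on isotopy classes. We must show that $R_2(E)=1$.

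Suppose $d$ permutes the triples $(T_i,a_i,b_i)$. Replacing the tori by disks turns $d$ into a diffeomorphism $\bar d$ supported in $D$, which is isotopic to the identity. By (A2) and (A4), $R_n(d)=F(\bar d)=1$.

Any two eyeglasses in $D_3$ are related, up to isotopy, by such a $d$. Indeed, an arc joining two inner boundary circles of a planar surface is unique up to diffeomorphism, and the elliptic involution of $T_i$ exchanges the two sides of $a_i$ and of $b_i$. So all eyeglass twists have the same image $h$ under $R_3$. Placing the third stabilization away from an eyeglass in $D_2$, we get $h=R_2(E)$ from (A2) and (A3).

Let $\phi$ be the twist of an eyeglass $(a_2,u,b_3)$. Then $\phi(b_2)$ is the band sum $b'$ of $b_2$ and $b_3$ along an arc $w$ whose interior misses the six curves. Choose an eyeglass $(a_1,v_2,b_2)$ such that $v_2$ misses the support of $\phi$ and reaches $b_2$ on the same side as $w$. Let $v_3$ run beside $v_2$, then beside the subarc of $b_2$ that avoids $a_2$, then beside $w$. This gives an eyeglass $(a_1,v_3,b_3)$. Write $c_2,c_3$ for the band sums of these two eyeglasses, and $E_2,E_3$ for their twists.

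The curves $a_1,b_2,b_3$ and $c'=\phi(c_2)$ bound a four-holed sphere containing $c_2,c_3,b'$. Up to interchanging the first two factors, the lantern relation reads
$$t_{c_2}t_{c_3}t_{b'}=t_{a_1}t_{b_2}t_{b_3}t_{c'}.$$
Hence $\phi E_2\phi^{-1}=t_{c'}t_{a_1}^{-1}t_{b'}^{-1}$ equals $E_2E_3$ or $E_3E_2$. Applying $R_3$ gives $h=h^2$, so $h=1$. ∎

## 3. The complexes and the standard inputs

### 3.1. Signs from framings

Let $V_\beta\subset H_1(\Sigma;\mathbb R)$ be the span of a cut system $\beta$. It depends only on the handlebody. Sending $[\beta_i]$ to a positive tangent vector of $\beta_i$ identifies each tangent space of $\mathbb T_\beta\subset\operatorname{Sym}^g\Sigma$ with $V_\beta$. This *framing* is independent of the order and orientations of the curves.

For a diagram $(\alpha,\beta)$, choose a linear map $\tau:V_\alpha\to V_\beta$ that is the identity on $V_\alpha\cap V_\beta$ and satisfies $v\cdot\tau v>0$ for all other $v$. These maps form a nonempty convex set of isomorphisms, so the choice is immaterial. Both tori are now framed by $V_\alpha$.

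A *cap* at $x\in\mathbb T_\alpha\cap\mathbb T_\beta$ is a path of Lagrangian embeddings $V_\alpha\to T_x\operatorname{Sym}^g\Sigma$ from the first frame to the second. It is a boundary condition for $\bar\partial$ on a disk with one boundary puncture. Let $o(x)\cong\mathbb Z$ be the orientation line of this operator.

The space of caps is homotopy equivalent to $\Omega U(g)$, whose components are simply connected. Different components are related by gluing in a complex-linear operator at an interior point, and we give that operator its complex orientation. So $o(x)$ is canonical.

The complexes are generated by the lines $o(x)$. Gluing caps to the inputs of a rigid strip or triangle produces a cap at its output, and so determines its sign. This is the usual construction of orientations, and it is compatible with gluing and with direct sums [FOOO, Chapter 8], [Se, §11].

**These are the complexes of [AM, §4.3].** There one chooses Pin structures on $V_\alpha$ and $V_\beta$ and uses caps that carry a Pin structure and have a prescribed index parity. One then tensors with a line comparing the chosen pair with the canonical coupled Spin structure. By definition, that structure is represented by $(\Pi,\tau_*\Pi)$ for any Pin structure $\Pi$ on $V_\alpha$. For this pair the comparison line is trivial. Our caps transport $\Pi$ along their boundary, and they have the prescribed parity because they match orientations through $\tau$. So they are among the caps of [AM], and the lines and gluing maps agree.

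We will specify generators of $o(x)$ as follows. The symplectic form at $x$ gives a pairing $M_x$ of $V_\alpha$ with $V_\beta$. Up to positive rescaling, it is the signed permutation matrix of local intersection numbers at $x$. Let $\tau_x:[\alpha_i]\mapsto\pm[\beta_j]$ be the corresponding isomorphism. Turning each $\alpha$-line counterclockwise to its $\beta$-line gives the *short path*, whose operator is invertible. A path of isomorphisms from $\tau$ to $\tau_x$ completes the short path to a cap, and so determines a generator of $o(x)$. This generator depends only on the homotopy class of the path.

If $V_\alpha\cap V_\beta=0$, we may instead give a path of nondegenerate pairings from the intersection pairing $M$ to $M_x$. Indeed, for each nondegenerate pairing $N$, the maps $f$ with $N(v,fv)>0$ for $v\neq0$ form a nonempty convex set. This description applies to any transverse intersection of framed Lagrangians.

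### 3.2. Standard pairs

A *translate* of a curve is a nearby parallel curve meeting it transversely twice. The two curves bound two bigons, called *lunes*. A *slide* of $\beta_j$ over $\beta_k$ replaces $\beta_j$ by a curve $\gamma_j$, where the three curves bound a pair of pants missing $z$ and the other curves.

A pair $(\beta,\gamma)$ is *standard* in either of two cases:

- Every $\gamma_i$ is a translate of $\beta_i$.
- It comes from a slide by pushing a finger of $\gamma_j$ through the pants until the tip crosses $\beta_j$ and forms a lune, and translating the other curves.

Being standard is a symmetric condition. The standard pair of a slide is unique up to ambient isotopy, because the arc guiding the finger is unique.

Orient $\gamma_i$ parallel to $\beta_i$ along a lune, and let $\theta_i$ be their positive intersection point. Then $\theta=\{\theta_i\}$ is the unique generator of top degree. The map $\tau_\theta$ is the identity or a shear. We orient $\theta$ by the straight segment from $\tau=\mathrm{id}$ to $\tau_\theta$. Its cap has index zero, so $\theta$ introduces no Koszul signs.

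A third curve crossing a lune cuts off a triangle with a corner at $\theta_i$, which we call a *half-lune*. **With short paths at its three corners, a half-lune has sign $+1$.** Indeed, gluing on the two input paths gives a path homotopic to the short output path. Every operator in the homotopy has rank one and index zero, and is therefore invertible.

### 3.3. Floer theory that we use

Fix a Heegaard splitting and $\mathfrak s$. A *tuple* is a finite collection of cut systems for its two handlebodies, in general position. A *periodic domain* is a real 2-chain $P$ whose boundary is a combination of whole curves. Put
$$\mu(P)=\langle c_1(\mathfrak s),[P]\rangle+2n_z(P).$$
The tuple is *admissible* if $\mu(P)>0$ for every nonzero $P\ge0$. For a diagram this is strong $\mathfrak s$-admissibility. For systems of a single handlebody it is independent of $Y$ and $\mathfrak s$, and it holds for standard pairs. For a pair of equivalent systems we always use the torsion $\mathrm{Spin}^c$ structure.

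**(F1) Products** [OS1, §§4, 6, 8]. The groups of admissible diagrams are canonically independent of the almost complex structure and natural under diffeomorphisms. On admissible tuples, triangle counts give homogeneous associative products
$$HF^\circ(\alpha,\beta)\otimes HF^-(\beta,\gamma)\to HF^\circ(\alpha,\gamma)$$
for equivalent $\beta,\gamma$, and likewise on the left. The proofs apply to orientations compatible with gluing, such as ours.

**(F2) Close translates** [OS1, §9]. Given a standard pair $(\beta,\gamma)$ in an admissible tuple, one can add a close translate $\beta'$ of $\beta$ such that $\theta_{\beta\gamma}\theta_{\gamma\beta'}=\pm\theta_{\beta\beta'}$ and multiplication by $\theta_{\beta\beta'}$ is an isomorphism. Neither claim depends on signs. The first counts one triangle, and the second map is the nearest-point bijection plus terms of larger area.

**(F3) Exact isotopies** [Se, §§8, 12]. An exact isotopy $L_t$ of closed exact framed Lagrangians gives a continuation class generating the top group of $HF(L_0,L_1)\cong H_*(L_0)$. Multiplication by it is the continuation map. If every $L_t$ meets a framed exact Lagrangian $K$ transversely in one point, this map is parallel transport of the orientation line, since for short times it counts only the deformed constant strip. Applied in an annulus, the first assertion shows that the two lunes of a translate cancel.

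**(F4) Stabilization** [OS1, §10], [OS2, §9], [OS3, §§2, 4]; see also [JTZ, §9.2]. Stabilize an admissible tuple using $a$, $b$ and a translate $b'$ of $b$. The result is admissible. Let $p=a\cap b$, and let $\theta_0\in b\cap b'$ be the top point. For a long neck, gluing identifies the original rigid strips and triangles with the stabilized ones whose corners in $T$ are among $p$, $a\cap b'$ and $\theta_0$. It preserves $n_z$. The only other rigid strips leaving $x\times\theta_0$ are the two lunes. The identification also holds for strips that change the almost complex structure, and for two disjoint necks.

This identification preserves our signs, when we add short paths at the corners in $T$. A glued curve is a product $u\times u_0$, with $u_0$ constant or a half-lune, into which a holomorphic sphere is inserted wherever $u$ crosses the neck. The insertions occur at interior points where the complex structure is integrable. They change the linearized operator by gluing in complex-linear operators with complex-linear matching conditions, so they do not change the sign. The factor $u_0$ has sign $+1$.

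Consequently $S(x)=x\times p$ is a chain isomorphism satisfying (A2). If $\eta\in CF^-(\beta,\gamma)$ is a cycle, then so is $\eta\times\theta_0$, and
$$S(y\,\eta)=S(y)\,(\eta\times\theta_0),\tag{1}$$
with the analogous formula on the left.

## 4. Two local computations

A *test* for $\beta$ is a transverse cut system $\kappa$ such that $\mathbb T_\kappa\cap\mathbb T_\beta$ is a single point $x$. The determinant of the intersection matrix $M$ then has exactly one nonzero term, the one given by $M_x$. So $(\kappa,\beta)$ describes a homology sphere, and the straight segment from $M$ to $M_x$ consists of nondegenerate pairings. This segment determines a preferred generator
$$e_\beta\in\widehat{HF}(\kappa,\beta)=o(x).$$
If $\kappa$ is a test for both $\beta$ and $\gamma$, we say that $\theta$ *passes* $\kappa$ when $e_\beta\,\theta=e_\gamma$.

Call $\kappa$ *triangular* for a slide of $\beta_j$ over $\beta_k$ if, for some numbering with $j<k$, each $\kappa_i$ meets $\beta_i$ and $\gamma_i$ once and misses $\beta_m$ and $\gamma_m$ for $m>i$. Such a $\kappa$ is a test for both systems. The curve $\kappa_j$ crosses the pants in one arc from $\gamma_j$ to $\beta_j$. We form the standard pair by pushing the finger along this arc.

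**Lemma 3.** *The generator $\theta$ passes a triangular test.*

*Proof.* Let $x,y$ be the generators of $(\kappa,\beta)$ and $(\kappa,\gamma)$. Each $\kappa_i$ cuts off a half-lune. These half-lunes are disjoint, so their union supports exactly one holomorphic triangle.

Any other class with $n_z=0$ differs from this one by a nonzero periodic domain. That domain has no boundary on $\kappa$, since $V_\kappa\cap V_\beta=0$. It is therefore negative on a whole region of $\Sigma\setminus(\beta\cup\gamma)$. The half-lunes cover no such region, so no other class contributes.

Half-lunes are positive. Hence $e_\beta\theta$ is the generator given by the path $\tau\to\tau_x\to\tau_\theta\tau_x=\tau_y$. In the bases $\kappa$ and $\beta$, the corresponding path of pairings consists of lower triangular matrices with diagonal entries $1$, for suitably oriented curves. So does the path defining $e_\gamma$. Such matrices form a convex set, so the two paths are homotopic. ∎

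**Lemma 4.** *(a) For every standard pair, $\theta$ is a cycle in $CF^-$.*

*(b) Consider a slide of $\beta_1$ over $\beta_2$. Suppose $\kappa$ meets the pants in an arc of $\kappa_1$ from $\beta_2$ to $\beta_1$ and an arc of $\kappa_2$ from $\beta_2$ to $\gamma_1$. Suppose its only other intersections with $\beta$ are single points $\kappa_i\cap\beta_i$ for $i\ge3$. Form the standard pair with a finger disjoint from $\kappa$. Then $\theta$ passes $\kappa$.*

*Proof.* **Localization.** Since $\theta$ has top degree, $\partial\theta$ involves no positive power of $U$. So we may assume $n_z=0$ throughout. For translates, (a) follows from the cancellation of lunes.

For a slide, let $Q$ be the slightly enlarged pants, and take annuli around the $\beta_i$ with $i\ge3$. The rest of $\Sigma$ contains $z$ and is connected, even after cutting along $\kappa$ in case (b). All domains therefore lie in $Q$ and the annuli. Each annulus contributes cancelling lunes to $\partial$ and a positive half-lune to the product. It remains to work in $\operatorname{Sym}^2Q$.

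**A model.** For small $\epsilon>0$, take
$$Q=\{\zeta\in\mathbb C:\ |\zeta|>\epsilon^2,\ \tfrac12<|\zeta-3|<6\}.$$
Let $c_t$ be the circle of radius $3$ about $t\in[2,4]$. Put $\beta_1=c_4$, $\gamma_1=c_2$ and $\beta_2=\{|\zeta|=\epsilon\}$, with $\gamma_2$ a close translate of $\beta_2$. The real axis meets $Q$ in three arcs $I_0,I_1,I_2$, from left to right. The test in (b) is $K=I_0\times I_1$. We also use the triangular test $K'=I_2\times I_1$.

Use the holomorphic coordinates $s=\zeta_1+\zeta_2$ and $q=\zeta_1\zeta_2/\epsilon$. For small $\epsilon$,
$$W=\{1\le|s-3|\le5,\ \tfrac1{10}\le|q|\le10\}\subset\operatorname{Sym}^2Q.$$
All the holomorphic curves considered below stay in the interior of $W$. Indeed, $q$ is nowhere zero and is real on $K$ and $K'$. By reflection and the maximum principle, $|q|$ takes its extreme values on the sides lying on tori. One root $\zeta_i$ is then small, so $s\ne3$, and the same argument applies to $s-3$.

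**The slide is an exact isotopy.** Let $\chi$ be a radial cutoff equal to $0$ for $|\sigma|\le\frac14$ and to $1$ for $|\sigma|\ge\frac12$. Define functions $\sigma=s+O(\epsilon)$ and $\rho$ on $W$ by
$$s=\sigma+\epsilon\,\chi(\sigma)\,q/\sigma,\qquad \rho=\log|q|-\chi(\sigma)\log|\sigma|.$$
Where $\chi=1$, the roots are $\zeta_1=\sigma$ and $\zeta_2=\epsilon q/\sigma$, and $\rho=\log|\zeta_2/\epsilon|$. Put $\omega=d\lambda$, where
$$\lambda=C\big(\operatorname{Im}(\bar\sigma\,d\sigma)-9\,d\arg(\sigma-3)\big)+\rho\,\big(d\arg q-\chi(\sigma)\,d\arg\sigma\big).$$
Then $\omega$ is $2C$ times the area form in $\sigma$, plus $d\log|q|\wedge d\arg q$, plus bounded terms containing $d\sigma$ or $d\bar\sigma$. So it tames the complex structure if we take $C$ large and then $\epsilon$ small. Where $\chi=1$ it is a product form in $(\zeta_1,\zeta_2)$.

The form $\lambda$ vanishes on $K$ and $K'$, and it is exact on each torus
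$$L_t=\{\sigma\in c_t,\ \rho=0\}.$$
These tori move $L_4=\mathbb T_\beta$ to $L_2=\gamma_1\times\beta_2$. Take $\gamma_2$ to be an exact translate, and append the small isotopy from $L_2$ to $\mathbb T_\gamma$.

Let $\xi=\partial/\partial\arg q$, at fixed $\sigma$ and $|q|$. Orient $L_t$ by $(c_t,\xi)$ and $V_\beta$ by $([\beta_1],[\beta_2])$, with all circles counterclockwise. The orientation-preserving frames that send $[\beta_2]$ to a positive multiple of $\xi$ form a convex set. At both ends this set contains the framing of §3.1. So we can frame the whole isotopy by such frames.

By (F3), the Floer homology of the pair has rank four, which is the number of generators. Its differential therefore vanishes, proving (a). The continuation class $\vartheta$ equals $\pm\theta$.

**The sign.** Each of $K$ and $K'$ meets every $L_t$ transversely in one point $x_t$, at $\sigma=t-3$ and $\sigma=t+3$ respectively. By (F3), $\vartheta$ passes the test if the following loop of pairings is null-homotopic:
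$$M\to M_{x_4}\to M_{x_2}\to M.$$
The middle part is $M_{x_t}$, and the other two parts are straight segments.

Orient $I_0$ and $I_1$ away from $0$. For $K$, let $v=[I_0]+[I_1]$. The corresponding tangent vector fixes $s$ and increases $|q|$. For $K'$, let $v=[I_1]$, which fixes $\zeta_1$ and increases $|\zeta_2|$. In both cases
$$\omega(v,\xi)=d\rho(v)>0\quad\text{and}\quad M(v,[\beta_2])>0.$$
So one matrix entry stays positive around the whole loop. The invertible $2\times2$ matrices with a positive first entry and a given sign of determinant form a contractible set. Hence $\vartheta$ passes both $K$ and $K'$.

The proof of Lemma 3 shows that $\theta$ passes $K'$. So $\vartheta=\theta$, and $\theta$ passes $K$. ∎

## 5. Transition maps up to sign

This section organizes the familiar argument of [OS3, §2] and [JTZ, §9.1] over $\mathbb Z$.

**Lemma 5.** *(a) Given finitely many admissible tuples, a cut system $\delta$ for either handlebody can be isotoped so that adding it to any one of them preserves admissibility. The isotopy can avoid a given disk that misses $\delta$.*

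*(b) Two equivalent members $\beta,\gamma$ of an admissible tuple are joined by a chain of standard pairs whose addition preserves admissibility.*

*Proof.* (a) Wind each $\delta_i$ $N$ times, in opposite directions, along two parallel copies of a dual curve, as in [OS1, §5]. Periodic domains before and after winding correspond. They have the same $\mu$, and the same multiplicities outside thin annuli. If $\delta_i$ has coefficient $m_i$ in $\partial P$, then two multiplicities change by $Nm_i$ and $-Nm_i$.

Suppose admissibility fails for arbitrarily large $N$. Normalize the corresponding unwound domains to have norm one, and pass to a limit. All the $m_i$ tend to zero. The limit is a nonzero periodic domain $P\ge0$ of an original tuple with $\mu(P)\le0$, a contradiction.

(b) By Farkas' lemma, admissibility is equivalent to the existence of an area form for which every periodic domain $P$ has area $\mu(P)$. Fix one. Call a system equivalent to $\beta$ *balanced* if all the periodic domains with $n_z=0$ between it and $\beta$ have area zero. Then $\gamma$ is balanced, and adding balanced systems preserves admissibility.

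Starting from $\beta$, reach the isotopy class of $\gamma$ by slides [OS1, §7]. Make each one a balanced standard pair by using thin pants and lunes of matching areas. Now choose an isotopy to $\gamma$. Its failure to be balanced at time $t$ is a linear functional on $V_\beta$ that vanishes at both ends. Cancel it by an area-preserving flow of opposite flux, fixed near $z$, whose vector field depends linearly on the functional. Finally, subdivide the resulting isotopy, using that nearby balanced systems have a common balanced translate. ∎

**Proposition 6.** *The cut systems of a handlebody are the objects of a groupoid with exactly two arrows $\pm\eta$ between any two objects. For an admissible pair, the arrows are the generators of the top-degree group $\operatorname{Top}(\beta,\gamma)\cong\mathbb Z$ of $HF^-(\beta,\gamma)$.*

*For admissible diagrams, arrows $\alpha'\to\alpha$ and $\beta\to\beta'$ functorially induce an isomorphism $HF^\circ(\alpha,\beta)\to HF^\circ(\alpha',\beta')$. It changes sign with either arrow, and on admissible tuples it is the triangle product.*

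*Proof.* For a standard pair, $\theta$ is a cycle by Lemma 4. By (F2), multiplication by $\theta_{\beta\gamma}$ is injective and multiplication by $\theta_{\gamma\beta'}$ is surjective. The latter is also injective, since $(\gamma,\beta')$ is standard. So both are isomorphisms.

For any admissible pair of equivalent systems, take a chain as in Lemma 5(b). Multiplying along it shows that $\operatorname{Top}(\beta,\gamma)$ is infinite cyclic, generated by the product of the $\theta$'s. By associativity, this generator acts by isomorphisms on either side in any admissible tuple.

For arbitrary equivalent $\beta,\gamma$, choose an equivalent $\delta$ admissible with each. Define an arrow to be an isomorphism $\operatorname{Top}(\delta,\beta)\to\operatorname{Top}(\delta,\gamma)$. If it sends the generator $\eta_1$ to $\eta_2$, let it act as $\eta_1^{-1}\eta_2$. For the action on diagrams, choose such a $\delta$ for each handlebody, so that adding both to either diagram preserves admissibility.

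By Lemma 5(a), any finitely many choices of $\delta$ can be compared with one further choice $\delta'$. The comparison multiplies $\eta_1$ and $\eta_2$ by the same generator of $\operatorname{Top}(\delta',\delta)$, whose sign cancels. Associativity now shows that the arrows, their composition and their action are independent of the choices. ∎

**Isotopy arrows.** A diffeomorphism close to the identity that preserves an admissible diagram acts trivially on its homology. This holds because a small change of a regular almost complex structure counts only constant strips.

A small perturbation of a tuple is its image under a diffeomorphism close to the identity. Its groups are therefore identified with the original ones, unambiguously and compatibly with products. Every arrow and its action are computed from finitely many tuples. So the arrows out of a fixed system form a double cover of the space of cut systems of the handlebody, and composition and the action are continuous.

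Each component of this space is simply connected. This follows, one curve at a time, from the contractibility of the space of unparametrized essential curves in an isotopy class on a surface with boundary [Gr]. Lifting paths therefore gives a canonical *isotopy arrow* between any two isotopic systems. These arrows are closed under composition and have the following property.

**(I)** If $d_t$ is an ambient isotopy with $d_0=\mathrm{id}$, the isotopy arrows from an admissible diagram to its image under $d_t$ act as $(d_t)_*$.

Indeed, both maps are continuous in $t$ and agree at $t=0$.

**Slide arrows.** To a slide we assign the generator $\theta$ of a standard pair, composed with isotopy arrows. Any two choices of standard pair are ambient isotopic, and $\theta$ varies continuously, so they give the same arrow.

## 6. The signs are consistent

We say that an arrow passes a test if it sends $e_\beta$ to $e_\gamma$. By (I), an isotopy that stays transverse to a test passes it. Thus slide arrows pass the tests of Lemmas 3 and 4. The only arrows from $\beta$ to itself are $\pm1$, so **a loop of arrows that all pass one test is the identity.**

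**Theorem B** ([JTZ, Appendix A], proved in full in [Q, Theorem 1.1]). *Consider the graph whose vertices are the isotopy classes of cut systems of a pointed handlebody and whose edges are slides. It is connected, and it becomes simply connected after filling the following loops.*

1. *Triangles $\{b_1,b_2\},\{b_3,b_2\},\{b_1,b_3\}$, where $b_1,b_2,b_3$ bound a pair of pants and the other curves are fixed.*
2. *Squares in which two slides along disjoint arcs are made in either order. There are four kinds:*
   - *$\beta_1$ over $\beta_2$, and $\beta_3$ over $\beta_4$;*
   - *$\beta_1$ over $\beta_2$ and over $\beta_3$;*
   - *$\beta_1$ and $\beta_2$ over $\beta_3$, from opposite sides;*
   - *$\beta_1$ twice over $\beta_2$, from opposite sides.*
3. *Pentagons, lying in the four-holed sphere determined by disjoint arcs from $\beta_1$ to $\beta_2$ and from $\beta_2$ to $\beta_3$. One route slides $\beta_1$ over $\beta_2$, then over $\beta_3$, and then slides $\beta_2$ over $\beta_3$. The other slides $\beta_2$ over $\beta_3$, and then $\beta_1$ over the new $\beta_2$.*

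**Proposition 7.** *A composite of isotopy arrows and slide arrows from $\beta$ to $\gamma$ depends only on $\beta$ and $\gamma$.*

*Proof.* We must treat the loops of Theorem B, and a slide followed by its reverse. Each is determined by a system $\beta$ and at most two arcs.

Choose $\kappa$ with $|\kappa_i\cap\beta_j|=\delta_{ij}$ that misses these arcs. To construct it, cut $\Sigma$ along $\beta$ and join the two copies of each $\beta_i$ in turn, leaving $\beta_2$ until last. Before each step the arcs already drawn form a forest on the holes, so their complement is connected. Put $\kappa$ and all the curves of the loop in minimal position, for instance by using geodesics on $\Sigma\setminus z$.

In every loop except the triangle, the $j$-th curve is always a band sum of $\beta_j$ with curves of higher index, along the given arcs. So $\kappa$ is triangular for every slide in the loop, and Lemma 3 applies.

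In the triangle, take $\beta$ to contain $b_1,b_2$. Then $\kappa$ is triangular for both slides out of $\beta$, with the indices $1,2$ interchanged for one of them. The third slide is over $b_3$ and satisfies the hypothesis of Lemma 4(b).

In all cases every arrow passes $\kappa$, so the loop is the identity. ∎

Call this composite $\Theta_{\beta\gamma}$. These arrows satisfy $\Theta_{\beta\gamma}\Theta_{\gamma\delta}=\Theta_{\beta\delta}$, and by construction diffeomorphisms preserve them.

**Proposition 8.** *The stabilization map $S$ commutes with the arrows $\Theta$.*

*Proof.* For systems missing $D$, write $\beta^+=\beta\cup b$. Let $\eta$ be an arrow of an admissible pair $(\beta,\gamma)$. Apply (1) with a test $\kappa$ for $\beta$ that misses $D$. It shows that the homogeneous class $\eta\times\theta_0$ acts by an isomorphism between hat groups equal to $\mathbb Z$. So this class has the same degree as an arrow, and is a generator in that degree. It is therefore an arrow.

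Compose it with the isotopy arrow from $b'$ to $b$ to get an arrow $\eta^+:\beta^+\to\gamma^+$. By (1), (I) and the naturality of $S$, the map $S$ intertwines $\eta$ and $\eta^+$, acting on either side. For a general arrow $\eta=\eta_1^{-1}\eta_2$, with $\delta$ missing $D$, put $\eta^+=(\eta_1^+)^{-1}\eta_2^+$. This is independent of $\delta$, because an arrow is determined by its action on one test.

It remains to show that $\Theta_{\beta\gamma}^+=\Theta_{\beta^+\gamma^+}$. Both sides respect composition, so it suffices to treat three moves:

- a small isotopy away from $D$;
- a slide along an arc away from $D$;
- moving one curve across $D$ along an arc.

Choose $\kappa$ dual to $\beta$ and missing $D$ and the arc. Then $\Theta_{\beta\gamma}$ passes $\kappa$. Since $S(e_\beta)=e_{\beta^+}$ and $S(e_\gamma)=e_{\gamma^+}$, the arrow $\Theta_{\beta\gamma}^+$ passes $\kappa\cup a$.

After stabilization, the three moves become a small isotopy, a slide, and two slides over $b$, respectively. With $b$ numbered last, $\kappa\cup a$ is triangular for these slides. So $\Theta_{\beta^+\gamma^+}$ also passes $\kappa\cup a$, and the two arrows are equal. ∎

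**Proof of Theorem 1.** Given a diagram up to isotopy of its curves, identify the groups $HF^\circ(\alpha,\beta,\mathfrak s)$ of its $\mathfrak s$-admissible representatives by the arrows $\Theta$. Let $F$ be the direct sum of the resulting modules over $\mathfrak s$. Let equivalences act by $\Theta$, stabilizations by $S$, and diffeomorphisms by their natural maps. All these maps are $\mathbb Z[U]$-linear and respect $\mathrm{Spin}^c$ structures.

Propositions 6 and 7 give (A1). Axiom (A2) was established in §3.3. Proposition 8 shows that $S$ is independent of the representative and gives (A3). Property (I) gives (A4). Theorem 2 then gives (A5). So $F$ is a strong Heegaard invariant, and Theorem A completes the proof. ∎
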